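# Linear conjugator length with prescribed Dehn function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillis and Wagner constructed finitely presented groups with quadratic conjugator length and large Dehn function. We lower "quadratic" to "linear", which is optimal. In particular, there is a finitely presented group with linear conjugator length and undecidable word problem. The construction also gives finitely presented groups with conjugator length strictly between linear and quadratic. It realises $(n^\alpha,n^\beta)$ as (Dehn function, conjugator length) for all $\beta\ge1$ and $\alpha\ge3-1/\beta$ computable in double-exponential time.

## 1. Introduction

Write $\delta_G$ for the Dehn function of a finitely presented group $G$. Its conjugator length $\mathrm{CL}_G(n)$ is the least $N$ such that any two conjugate elements of total length at most $n$ have a conjugator of length at most $N$. As usual, $f\preceq g$ means $f(n)\le\kappa g(\kappa n+\kappa)+\kappa n+\kappa$ for some $\kappa$, and $\simeq$ is the associated equivalence.

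### Previous results

Let $\mathbf S$ be an $S$-machine with time function $\mathrm{TM}_{\mathbf S}(n)\ge n$, and let $f\succeq \mathrm{TM}_{\mathbf S}$ be positive and superadditive. Gillis and Wagner [GW2] construct a finitely presented group with
$$\mathrm{CL}\simeq n^2,\qquad \mathrm{TM}_{\mathbf S}^2\preceq\delta\preceq f^2 .$$
Thus quadratic conjugator length is compatible with an undecidable word problem. In [GW1] they realise every time function $\succeq n^2$ as the conjugator length of a group with cubic Dehn function. Together these results give $(\delta,\mathrm{CL})\simeq(n^\alpha,n^\beta)$ for all $\alpha\ge3$ and $\beta\ge2$ *computable in double-exponential time*, that is, to within $2^{-k}$ in time $O(2^{2^k})$. The problem of determining all such pairs is due to Bridson, Riley and Sale [BRS].

Two questions about the subquadratic range were left open.

- What constraints does subquadratic conjugator length impose on the Dehn function [GW2, Question 1]? The group $BS(1,2)$ has linear conjugator length and exponential Dehn function.
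- Is there a finitely presented group with $n\prec\mathrm{CL}\prec n^2$ [GW1, Problem 1′]? For finitely *generated* groups, the possible functions were determined by Vandeputte [Va] and by Goffer, Mihaila and Osin [GMO].

### New results

Call $f$ *constructible* if $f(1)\ge1$, $f(n)/n$ is non-decreasing, and the following holds for every $\epsilon>0$. Some deterministic Turing machine reads $m$ in unary and writes in unary an integer $\log_2f(2^m)+O(1)$, in time $O\big((f(2^m)/2^m)^\epsilon\big)$. Let $\mathcal C$ consist of the constructible functions and the functions $n(\log_2 2n)^k$, $k=0,1,2,\dots$.

For example, $n^\beta\in\mathcal C$ whenever $\beta\ge1$ is computable in double-exponential time. For $\beta>1$, compute $\beta$ to $\lfloor\log_2m\rfloor-j$ binary places, with $j$ a large constant depending on $\epsilon$. Exponentials and towers of exponentials also lie in $\mathcal C$.

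**Theorem 1.** *There are finitely presented groups with each of the following properties.*

*(a) $\mathrm{CL}\simeq n$ and $\delta\simeq f^2$, for any given $f\in\mathcal C$.*

*(b) $\mathrm{CL}\simeq n$, while $\delta\succeq\mathrm{TM}_{\mathbf S}^2$ for every $S$-machine $\mathbf S$ and $\delta\succeq\delta_Q$ for every finitely presented group $Q$. This single group has undecidable word problem.*

*(c) $\mathrm{CL}\simeq f$ and $\delta(n)=o(n^3)$, for any given $f\in\mathcal C$.*

*(d) $\delta\simeq n^\alpha$ and $\mathrm{CL}\simeq n^\beta$, for any given $\beta\ge1$ and $\alpha\ge3-1/\beta$ computable in double-exponential time.*

Parts (a) and (b) show that even linear conjugator length imposes no upper bound on the Dehn function. Linear is optimal, since conjugator length is at least linear unless the centre has finite index [GMO]. Part (c), with $f=n\log n$ or $f=n^\beta$ for $1<\beta<2$, answers the second question.

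The proof uses the following notion in place of $S$-machines. A *Post pair* is a pair of injective homomorphisms $\varphi,\psi:\Theta\to F$ between nontrivial free groups of finite rank, with $\varphi(H)\ne\psi(H)$ for all $H\ne1$. The map $\partial H=\varphi(H)\psi(H)^{-1}$ is then injective. The *time function* of the pair is
$$T(n)=\max\{|H|:\ |\partial H|\le n\}.$$

**Theorem 2.** *For every Post pair there are finitely presented groups $G$ and $M$ such that:*

*(a) $\mathrm{CL}_G(n)=O(n)$, and $T^2\preceq\delta_G\preceq f^2$ for every superadditive $f\succeq T$ with $f(1)\ge1$.*

*(b) $\mathrm{CL}_M\simeq T$ and $\delta_M(n)=o(n^3)$. If $T\preceq n^\beta$ with $\beta\ge1$, then $\delta_M\preceq n^{3-1/\beta}$.*

**Theorem 3.** *Every $f\in\mathcal C$ is equivalent to the time function of a Post pair. There is also a Post pair with $T\succeq\mathrm{TM}_{\mathbf S}$ and $T\succeq\delta_Q$ for all $\mathbf S$ and $Q$.*

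Parts (a)–(c) of Theorem 1 follow at once. For (b), recall that the word problem is decidable exactly when the Dehn function is recursively bounded. For (d), take the direct product of $G$ for $T\simeq n^{\alpha/2}$ and $M$ for $T\simeq n^\beta$. This product has conjugator length $\max(\mathrm{CL}_G,\mathrm{CL}_M)$ and Dehn function $\max(\delta_G,\delta_M,n^2)$.

**Scope.** We do not prove that every $S$-machine time function is equivalent to that of a Post pair. For an arbitrary $S$-machine, Theorem 1(b) gives only the lower bound of [GW2]. Our results also do not cover $2\le\alpha<3-1/\beta$.

**Sources of ideas.** Sectors, locks, and the device of guessing, running and erasing a history come from the theory of $S$-machines [SBR, Ol, GW1, GW2]. The new feature is that each stage of the computation either locks a sector or acts on it injectively. This is what removes the quadratic term. Section 7 uses reversible computation [Le, Be] and reversible flowcharts [YAG]. Carvalho [Ca] encodes computations in pairs of free-group homomorphisms, one of them injective; we need both injective, with length estimates.

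**Conventions.** We write $X\lesssim Y$ for $X=O(Y)$. Implied constants depend only on the groups or machines under discussion, never on the length of a path. The letter $r$ always denotes a number $\ge1$.

## 2. Two lemmas on graphs of groups

Let $\Gamma$ be the fundamental group of a finite graph of finitely presented groups whose edge groups are free of finite rank. Let $d$ be a word metric on $\Gamma$, and let $\pi:\Gamma\to E$ be a homomorphism to a free group. Edges of the Bass–Serre tree are cosets, so we may speak of the distance from an element of $\Gamma$ to an edge. Paths in the tree are reduced, and $v_0$ is a base vertex. We use four standard facts.

**(T1)** The geodesic $[pv_0,qv_0]$ has $O(d(p,q))$ edges. Every path from $p$ to $q$ in the Cayley graph passes within $O(1)$ of each of these edges, in order. Hence, if two edges are within $r$ of $p$, every edge between them is within $O(r)$ of $p$.

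**(T2)** An elliptic element $u$ is conjugated into a vertex group by an element of length $O(|u|)$, since it fixes the midpoint of $[v_0,uv_0]$.

**(T3)** Let $u$ be hyperbolic, $u'=g^{-1}ug$ and $n=|u|+|u'|$. Let $\gamma$ consist of a fixed number of consecutive fundamental domains of the axis of $u$, starting at the projection of $v_0$. Then all edges of $\gamma$ are within $O(n)$ of $1$. After multiplying $g$ on the left by a power of $u$, they are also within $O(n)$ of $g$. This follows from (T1), because $[v_0,uv_0]$ and $[gv_0,ugv_0]$ both contain fundamental domains.

**(T4)** A vertex group $V$ is undistorted if $|c|_V\lesssim|c|_\Gamma$ for all $c$ in the incident edge groups. Indeed, a path that leaves a vertex space must return through the same edge space.

Call a finite path $\gamma$ in the tree *$\kappa$-rigid* if the following holds. Whenever $p,q\in\Gamma$ are within $r$ of every edge of $\gamma$, there are $z\in\Gamma$ fixing every edge of $\gamma$, and an integer $m$, such that
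$$d(p,zp)\le\kappa r,\quad d(z^mp,q)\le\kappa r,\quad 0\le m\le\kappa\, d(p,q)/r,\quad\text{and } z=1\text{ or }\pi(z)\ne1. \tag{R}$$
If $d(p,q)\le\kappa r$, then (R) holds with $z=1$ and $m=0$.

**Lemma 4.** *Fix $\kappa$ and $\ell$. Let $u$ be hyperbolic, and suppose that every segment of its axis containing at least $\ell$ fundamental domains is $\kappa$-rigid. Then every conjugate $u'$ of $u$ has a conjugator of length $O(|u|+|u'|)$.*

*Proof.* We first show that the pointwise stabiliser $S$ of a rigid path is cyclic. Fix $p$ and $r$ with $p$ within $r$ of all its edges. For $s\in S$, apply (R) to $p$ and $sp$. This gives $s=z^ms'$, where $z$ and $s'$ lie in a fixed finite subset of $S$. So $S$ is a finite union of cosets of cyclic subgroups, and cannot map onto $\mathbb Z^2$. As $S$ is free, it is cyclic.

Now take $\gamma$ and $g$ as in (T3), with $\ell+1$ fundamental domains. By (R), some $z$ fixing $\gamma$ satisfies $|z^{-m}g|\lesssim|u|+|u'|$. It suffices to show that $z$ commutes with $u$, and we may assume $\pi(z)\ne1$.

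Both $z$ and $uzu^{-1}$ fix the rigid path $\gamma\cap u\gamma$. Hence $z=y^i$ and $uzu^{-1}=y^j$ for some $y$, and $\pi(y)\neq1$. The elements $\pi(y)^i$ and $\pi(y)^j$ are conjugate in a free group, so $i=j$. ∎

**Lemma 5.** *Let $f$ be superadditive with $f(1)\ge1$, and let $\eta\ge1$ be non-decreasing. Suppose that, for some integers $\kappa,\ell\ge1$:*

1. *the vertex groups have at most quadratic Dehn functions;*
2. *each element $c$ of an edge group has length at most $f(\kappa|c|_\Gamma)$ in that edge group;*
3. *every path with $\ell+1$ edges is $\kappa$-rigid, or satisfies*
$$d(p,q)\le\kappa r\,\eta(d(p,q))\quad\text{whenever $p,q$ are within $r$ of all its edges.}\tag{R$'$}$$

*Then $\delta_\Gamma\preceq f^2\eta$.*

*Proof.* Let $Z$ be the usual tree of spaces. It has a Cayley complex $Z_v$ for each vertex $v$, and a product (Cayley tree)$\times[0,1]$ for each edge $\varepsilon$. Subdivide this product along its middle tree $Z_\varepsilon$. The action of $\Gamma$ is free and cocompact. So, after changing constants, the hypotheses hold for points of $Z$ and the trees $Z_\varepsilon$. It suffices to fill edge loops of the unsubdivided complex.

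Put $\theta(x)=\max_{1\le j\le x}f(j)/j$. This function is non-decreasing, and superadditivity gives $f(x)\le x\theta(x)\le2f(x)$.

An *arch* over $\varepsilon$ is a subpath of such a loop that starts and ends on $Z_\varepsilon$ and does not meet $Z_\varepsilon$ in between. Its *chord* is the geodesic in $Z_\varepsilon$ with the same endpoints. Its *area* is the area of the loop it forms with its chord. An arch of length $x$ has a chord of length at most $f(O(x))$. On leaving $Z_\varepsilon$, an arch enters a vertex space $Z_v$. Its *children* are its maximal subpaths beyond the other middle trees adjacent to $Z_v$; these are again arches.

Put $W(x)=\theta(\kappa_1x)^2\eta(\kappa_1x)$, with $\kappa_1$ a large constant. We prove by induction that, for a suitable constant $B$, an arch $P_0$ of length $x$ has area at most $2Bx^2W(x)$.

For $i<\ell$, let $P_{i+1}$ be a longest child of $P_i$, as long as children exist. Put $y=x-|P_\ell|$, or $y=x$ if $P_\ell$ does not exist. The other children of the $P_i$ with $i<\ell$ are the *side arches*. Each has length at most $x/2$, and their total length is at most $y$.

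Replace the side arches and $P_\ell$ by their chords. These arches have total length at most $x$, and each has length at most $x-y/2$. By induction the replacement costs at most
$$2Bx(x-y/2)W(x)=2Bx^2W(x)-BxyW(x).$$
At most $\ell$ loops $\Lambda_i$ remain. The loop $\Lambda_i$ consists of the chord of $P_i$, and of $P_i$ with its children replaced by chords. It lies in one vertex space with the adjacent half-products, so its area is at most quadratic in its length. It suffices to show that $\Lambda_i$ has area $O(xyW(x))$, with a constant independent of $B$.

If $P_\ell$ does not exist, this holds because $|\Lambda_i|\le f(O(x))$. Otherwise, let $P_i$ be an arch over $\varepsilon_i$, from $p_i$ to $q_i$. The edges $\varepsilon_0,\dots,\varepsilon_\ell$ form a path, and $d(p_0,p_i),d(q_0,q_i)\le y$. The loop $\Lambda_i$ consists of two chords, a path $\alpha_i$ from $p_i$ to $p_{i+1}$, and a path $\alpha_i'$ from $q_i$ to $q_{i+1}$. By superadditivity, $|\alpha_i|,|\alpha'_i|\le f(O(y))$.

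Suppose the path is rigid, and take $z$ and $m\lesssim x/y$ for the points $p_0,q_0$. Consider the paths $\alpha_i,z\alpha_i,\dots,z^m\alpha_i,\alpha_i'$. Corresponding endpoints of consecutive paths are $O(y)$ apart. Join them by geodesics in $Z_{\varepsilon_i}$ and $Z_{\varepsilon_{i+1}}$. Since these are trees, this splits $\Lambda_i$, up to free reduction, into $m+1$ loops of length at most $f(O(y))$. Thus
$$\operatorname{Area}(\Lambda_i)\lesssim (x/y)\,f(O(y))^2\lesssim xyW(x).$$

Suppose instead that (R′) holds, and put $x'=y+d(p_0,q_0)$. Then $x'\lesssim x$, $x'\lesssim y\,\eta(O(x))$ and $|\Lambda_i|\le f(O(x'))$. The same estimate follows, completing the induction.

Finally, in a loop of length $n$ based in a vertex space, replace the excursions from that space by chords. This costs $O(n^2W(n))$ and leaves a loop of length at most $f(O(n))$ in that space and its adjacent half-products. The total area is $O(n^2W(n))$. ∎

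## 3. The construction

Fix a Post pair. Let $E=E_1*E_2*E_3$, where $E_1$ is a copy of $F$ and $E_2,E_3$ are copies of $\Theta$. Write $w^{(1)},H^{(2)},H^{(3)}$ for the copies of $w\in F$ and $H\in\Theta$. We identify $E$ with the vertex set of its Cayley tree.

### Sectors

There are three types of sector. Each has a free group $J$, one *locked* factor $E_{\rm lock}$ of $E$, and two *active* factors with free product $E_{\rm act}$. Each also has a homomorphism $\rho:E\to J$ that is trivial on the locked factor and injective on each active factor.

| type | $J$ | locked | $\rho$ on the active factors |
|---|---|---|---|
| $\mathsf a$ | $F$ | $E_3$ | $w^{(1)}\mapsto w,\ \ H^{(2)}\mapsto\varphi(H)$ |
| $\mathsf b$ | $F$ | $E_3$ | $w^{(1)}\mapsto w,\ \ H^{(2)}\mapsto\psi(H)$ |
| $\mathsf c$ | $\Theta$ | $E_1$ | $H^{(2)}\mapsto H,\ \ H^{(3)}\mapsto H$ |

Put $K=J*J$, and let $\rho_L,\rho_R:E\to K$ be $\rho$ followed by the two inclusions. The *sector group* is
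$$V=(K\times E_{\rm act})*E_{\rm lock}.$$
It is built from free groups by direct and free products, so it has linear conjugator length and quadratic Dehn function. The subgroup $K$ is a retract. Let $\pi:V\to E$ kill $K$. For $S\in\{L,R\}$, define a homomorphic section $S:E\to V$ of $\pi$ by
$$S(h)=\rho_S(h)\,h\quad(h\in E_{\rm act}),\qquad S(h)=h\quad(h\in E_{\rm lock}).$$
Exchanging the two copies of $J$ gives an automorphism of $V$ that exchanges $L$ and $R$.

We will study functions $D:E\to\ker\pi$ satisfying
$$D(xh)=S(h)^{-1}D(x)S'(h)\tag{1}$$
for some $S,S'\in\{L,R\}$. If $D(x)\in K$ and $h\in E_{\rm act}$, this becomes
$$D(xh)=\rho_S(h)^{-1}D(x)\rho_{S'}(h).\tag{2}$$

**Lemma 6.** *Let $D$ satisfy (1). If $x'\in[x,y]$, $d(x,x')\ge|D(x)|$ and $d(x',y)\ge|D(y)|$, then $D(x')\in K$. If $D$ takes values in $K$ at both ends of an edge labelled by a locked generator, then both values are $1$.*

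*Proof.* View $V$ as a multiple HNN extension of $K$, with the basis of $E$ as stable letters. Its Bass–Serre tree projects by $\pi$ onto the Cayley tree of $E$. The maps $x\mapsto S(x)K$ and $x\mapsto S(x)D(x)K=D(1)S'(x)K$ are simplicial sections of this projection.

They send $[x,y]$ to geodesics whose initial points are at most $|D(x)|$ apart and whose terminal points are at most $|D(y)|$ apart. Hence $S(x')K$ lies on both geodesics. Projecting to $E$ shows that $S(x')K=S(x')D(x')K$.

For the last assertion, if $e$ is locked and $k,\,e^{-1}ke\in K$, then $k=1$. ∎

Let $\omega(h)$ be the maximum of $|L(h)^{-1}R(h)|_V$ over the three types. For $H\in\Theta$ put
$$\widehat H=(H^{(3)})^{-1}H^{(2)}(\psi(H)^{(1)})^{-1}\in E .$$

**Lemma 7.** *(a) If $\omega(h)=0$, then $h=1$. (b) If $\omega(h)\le r$, then $|h|\lesssim r+T(O(r))$. (c) $\omega(\widehat H)\le2|\partial H|$.*

*Proof.* Put $D(x)=L(x)^{-1}R(x)$. Call $h$ *admissible* if $D(x)\in K$ for all $x\in[1,h]$ and all three types. For such $x$, (2) and Lemma 6 give $D(x)=\rho_L(x)^{-1}\rho_R(x)$.

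Call $(\rho_{\mathsf a}(x),\rho_{\mathsf b}(x),\rho_{\mathsf c}(x))$ the *state* of $x$. In an admissible word, an $E_3$-letter occurs only where the first two coordinates of the state are trivial. An $E_1$-letter occurs only where the third is trivial.

We claim that every admissible element has one of two forms:

- (I) $H_0^{(3)}H^{(2)}$, with state $(\varphi(H),\psi(H),H_0H)$;
- (II) $(H^{(3)})^{-1}H^{(2)}w^{(1)}H_1^{(2)}$ with $w\ne1$, with state $(\varphi(H)w\varphi(H_1),\ \psi(H)w\psi(H_1),\ H_1)$.

Argue by appending letters. An $E_2$-letter preserves either form. In form (I), an $E_3$-letter requires $H=1$, and an $E_1$-letter requires $H_0=H^{-1}$. In form (II), an $E_1$-letter requires $H_1=1$. In each case the result has form (I) or (II).

In form (II), the first two coordinates cannot both be trivial. That would give $w=\varphi(H^{-1}H_1^{-1})=\psi(H^{-1}H_1^{-1})$, and hence $w=1$. So no $E_3$-letter can follow, and the claim is proved.

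If $\omega(h)=0$, then $h$ is admissible by Lemma 6 and has trivial state. It therefore has form (I) and is trivial.

If $\omega(h)\le r$, deleting at most $r$ final letters leaves an admissible element whose state has size $O(r)$. In form (I) this gives $|H|,|H_0|\lesssim r$. In form (II) it gives $|H_1|,|\varphi(H)w|,|\psi(H)w|\lesssim r$. Then $|\partial H|\lesssim r$, so $|H|\le T(O(r))$ and $|w|\lesssim r+|H|$. This proves (b).

Finally, $\widehat H$ is admissible with state $(\partial H,1,1)$. ∎

### The groups

Let $V_s$ be a sector group with sections $L_s,R_s$. It has type $\mathsf a$ if $s\equiv0\pmod4$, type $\mathsf b$ if $s\equiv2\pmod 4$, and type $\mathsf c$ if $s$ is odd. So of any two neighbouring sectors, one locks $E_1$ and the other locks $E_3$.

The *chain* $A[i,j]$ is the iterated amalgam of $V_i,\dots,V_j$ along $R_s(e)=L_{s+1}(e)$, $e\in E$. For $i-1\le s\le j$, write $S_s$ for the section $R_s$ or $L_{s+1}$, and put $P_s=S_s(E)$. Define
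$$M=\langle A[1,4],\,t\mid t^{-1}S_4(e)t=S_0(e)\rangle,\qquad G=\langle A[1,52]\mid S_{52}(e)=S_0(e)\rangle,$$
where $e$ runs over a basis of $E$. These groups are finitely presented, and $\pi$ extends to each of them, with $\pi(t)=1$.

Each $P_s$ is a retract, via $S_s\pi$. By (T4), the $V_s$ are undistorted in chains and in $M$. We prove in Section 5 that they embed without distortion in $G$, and only then apply the following discussion to $G$.

### Galleries

A *wall* is a coset $gP_s$, and a *chamber* is a coset $gV_s$. The wall $gP_s$ belongs to the two chambers $gV_s$ and $gV_{s+1}$, with indices taken cyclically in $G$. In $M$, the second chamber of $gP_4$ is $gtV_1$, and there we identify the wall with $gP_4t=gtP_0$. This identification moves points by distance $1$ and commutes with $\pi$ and the left action, so it affects nothing below.

A *gallery* is a sequence $\varepsilon_0,v_1,\varepsilon_1,\dots,v_\ell,\varepsilon_\ell$ in which $\varepsilon_{i-1}\ne\varepsilon_i$ are walls of the chamber $v_i$, and $v_i,v_{i+1}$ are the two chambers of $\varepsilon_i$. It *turns* at $v_i$ if $\varepsilon_{i-1},\varepsilon_i$ are both $L(E)$-cosets or both $R(E)$-cosets. Otherwise it *crosses* $v_i$. A gallery without turns is *straight*.

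A wall $\varepsilon$ has a unique point $\varepsilon(x)$ with $\pi(\varepsilon(x))=x$. The function
$$D_i(x)=\varepsilon_{i-1}(x)^{-1}\varepsilon_i(x)$$
satisfies (1). At a turn it never takes the value $1$, since distinct cosets are disjoint. The gallery is *centred* if there is $o\in E$ with $D_i(o)=1$ for all $i$.

If $p$ is within $r$ of $\varepsilon$, then $d(p,\varepsilon(\pi p))\lesssim r$. So if $p$ is within $r$ of $\varepsilon_{i-1}$ and $\varepsilon_i$, then $|D_i(\pi p)|\lesssim r$.

**Lemma 8.** *Let $\rho:E'\to K$ be an injective homomorphism of free groups of finite rank. Let $1\ne k\in K$ and $h\in E'$ satisfy $|k|,\,|\rho(h)^{-1}k\rho(h)|\le r$. Then either $|h|\lesssim r$, or there is $1\ne g\in E'$ such that $\rho(g)$ is a power of $k$ and $|g|,\,|h^{-1}gh|\lesssim r$.*

*Proof.* The subgroup $\rho(E')$ is undistorted and quasiconvex. So the vertices on geodesics from $1$ to its elements lie in finitely many cosets $\rho(E')w$, say $\nu$ of them.

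The geodesic $[1,\rho(h)]$ runs along the axis of $k$, except for at most $r$ edges. Unless $|h|\lesssim r$, it therefore contains vertices $w,kw,\dots,k^\nu w$. Two of these lie in the same coset, so $k^j=\rho(g)$ for some $g$ and some $1\le j\le\nu$. The length bounds follow from undistortedness. ∎

The next proposition is the key step.

**Proposition 9.** *Let $p,q$ be within $r$ of every wall of a gallery with at least two chambers.*

*(a) If the gallery has a turn, then (R) holds for some $m$ and some $z$ stabilising all its walls.*

*(b) If the gallery is straight, then $d(p,q)\lesssim r$ or the gallery is centred.*

*The constants do not depend on the gallery.*

*Proof.* Put $x=\pi p$ and $y=\pi q$, so that $|D_i(x)|,|D_i(y)|\lesssim r$ for all $i$. To *trim* is to move $x$ and $y$ towards each other by $O(r)$. This preserves these bounds, and we do it at most twice. If at any point $d(x,y)\lesssim r$, then $d(p,q)\lesssim r$ and we are done.

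By Lemma 6, after trimming, every $D_i$ takes values in $K$ along $[x,y]$. Moreover, $D_i=1$ at both ends of each edge of $[x,y]$ whose label is locked in $v_i$. Let $h=x^{-1}y$. We make three observations.

(i) A factor that is locked in a turning chamber does not occur in $h$.

(ii) Suppose that $v_i$ is crossed, and that $[x',x'g]\subseteq[x,y]$ with $g$ in a single active factor of $v_i$. Projecting (2) to one copy of $J$ gives
$$|g|\lesssim|\rho(g)|\le|D_i(x')|+|D_i(x'g)|.$$

(iii) Suppose that $h\in E_j*E_2$, where $j\in\{1,3\}$, and that some $v_i$ locks $E_j$. Then after trimming, $h$ lies in a single factor. Indeed, if $E_j$ occurs in $h$, then $v_i$ is crossed, by (i). By (ii), no $E_2$-syllable lies between two $E_j$-syllables, and an initial or final $E_2$-syllable has length $O(r)$.

*Proof of (b).* Suppose that one of $E_1,E_3$ does not occur in $h$. By (iii) we may assume that $h$ lies in one factor. That factor is active in some chamber, so $|h|\lesssim r$ by (ii).

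Otherwise there are $x'$ and $H$, with $H$ possibly trivial, such that $x'$ is an end of an $E_3$-edge of $[x,y]$ and $x'H^{(2)}$ is an end of an $E_1$-edge of $[x,y]$. Put $o=x'H^{(3)}$. In chambers of type $\mathsf a$ or $\mathsf b$ we have $D_i(x')=1$, and hence $D_i(o)=1$. In chambers of type $\mathsf c$, (2) gives $D_i(o)=D_i(x'H^{(2)})=1$. So the gallery is centred.

*Proof of (a).* A turning chamber locks one of $E_1,E_3$, and a neighbouring chamber locks the other. By (i) and (iii), we may assume $1\ne h\in E_j$ for a single $j$. This factor is active in every turning chamber. By (ii), we may assume that it is locked in every crossed chamber. Then $D_i=1$ on all of $xE_j$ whenever $v_i$ is crossed.

For each turning chamber, apply Lemma 8 to $k_i=D_i(x)\neq1$ and the relevant map $\rho_S|_{E_j}$. Unless $|h|\lesssim r$, we obtain nontrivial elements $g_i\in E_j$. They have translation length $O(r)$, and their axes contain all but $O(r)$ edges of $[1,h]$.

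Two elements of a free group commute if their axes overlap in more than the sum of their translation lengths. So we may assume that the $g_i$ all commute. Let $g$ be a power of one of them, with translation length between $r$ and $O(r)$. In each turning chamber, $\rho_S(g)$ commutes with a nontrivial power of $k_i$, and hence with $k_i$. Therefore $D_i(xg)=D_i(x)$ for all $i$.

It follows that $z=\varepsilon_i(xg)\varepsilon_i(x)^{-1}$ does not depend on $i$. So $z$ stabilises every wall, and $\pi(z)=xgx^{-1}\ne1$.

Both $1$ and $h$ are within $O(r)$ of the axis of $g$. Hence $|g|\lesssim r$. After inverting $g$ if necessary, we also have $d(g^m,h)\lesssim r$ for some $0\le m\le|h|/r$. Since $z^m\varepsilon_0(x)=\varepsilon_0(xg^m)$ and $|h|\lesssim d(p,q)$, this gives (R). ∎

## 4. Chains and the group $M$

Paths in the Bass–Serre tree of a chain or of $M$ are galleries. By Proposition 9, those with a turn and at least three edges are $\kappa$-rigid, for a uniform $\kappa$.

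**Lemma 10.** *In a chain or in $M$, conjugate elements $u,u'$ have a conjugator of length $O(|u|+|u'|)$, unless $u$ is hyperbolic with straight axis.*

*Proof.* If $u$ is hyperbolic and its axis has a turn, apply Lemma 4 with $\ell=3$.

Let $u$ be elliptic and $u'=g^{-1}ug$. By (T2), we may assume that $u,u'$ lie in vertex groups $V,V'$. If the vertices $V$ and $gV'$ coincide, use the linear conjugator length of $V$.

Otherwise $u$ fixes the path from $V$ to $gV'$. Put $h=\pi(u)$. If $u$ fixes a wall $g'P_s$, then $g'^{-1}ug'$ is conjugate in $P_s$ to $S_s(h)$. Following the path therefore gives a sequence
$$u,\ S_{s_1}(h),\ \dots,\ S_{s_k}(h),\ u'$$
in which consecutive terms are conjugate in a vertex group or by $t^{\pm1}$. All terms have length $O(|u|+|u'|)$. There are finitely many indices $s$, so after deleting repetitions the sequence has bounded length. Each step has a conjugator of linear length. ∎

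**Corollary 11.** *Every chain has linear conjugator length and at most quadratic Dehn function.*

*Proof.* Straight paths in the tree of a chain have bounded length. Apply Lemma 10, and Lemma 5 with $f(n)=n$ and $\eta=1$. ∎

*Proof of Theorem 2(b).* Let $p,q$ be within $r$ of all edges of a straight path with at least five edges. This path has chambers of all three types. If it has a centre $o$, then $\omega(o^{-1}\pi p)\lesssim r$ and $\omega(o^{-1}\pi q)\lesssim r$. So Proposition 9(b) and Lemma 7(b) give, in all cases,
$$d(p,q)\lesssim r+T(O(r)).\tag{3}$$
Together with (T3) and Lemma 10, this proves $\mathrm{CL}_M\preceq T$.

For the lower bound, the axis of $t$ consists of the $\langle t\rangle$-translates of $P_1,\dots,P_4$. These four edges lie in distinct orbits. The pointwise stabiliser of the axis lies in $P_0\cap\dots\cap P_4$, which is trivial by Lemma 7(a). So the centraliser of $t$ is $\langle t\rangle$. By Lemma 7(c), the element
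$$S_0(\widehat H)^{-1}\,t\,S_0(\widehat H)=\Big(\prod_{s=1}^4L_s(\widehat H)^{-1}R_s(\widehat H)\Big)t$$
has length at most $8|\partial H|+1$. Every conjugator from $t$ to this element has $\pi$-image $\widehat H$, of length at least $|H|$. Hence $\mathrm{CL}_M\succeq T$.

For the Dehn function, put
$$\eta(x)=\max\Big(1,\ \sup_{y\ge1}\frac{\min(x,T(y))}{y}\Big).$$
By (3), straight paths with five edges satisfy (R′). Lemma 5 with $f(n)=n$ gives $\delta_M\preceq n^2\eta(n)$. For every $y_0\ge1$ we have $\eta(x)\le\max(1,T(y_0),x/y_0)$, so $\eta(x)=o(x)$. If $T\preceq n^\beta$, then splitting at $y=x^{1/\beta}$ gives $\eta(x)\lesssim x^{1-1/\beta}$ for $x\ge1$. ∎

## 5. The group $G$

### The subgroup generated by the ends of a chain

Let $A$ be a chain with $N\ge25$ sectors. Renumber so that its wall groups are $P_0,\dots,P_N$, and put $C=\langle P_0,P_N\rangle$. Add to its graph of groups a terminal edge and vertex at each end, with groups $P_0$ and $P_N$ respectively. The cosets of $P_0$ and $P_N$ are then the *leaves* of the Bass–Serre tree $\mathcal T$. We identify a leaf with its unique edge, and take $v_0=P_0$.

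The *track* of $g\in A$ is the path $gP_0,gP_1,\dots,gP_N$. The tracks of distinct elements share at most four edges. Indeed, an element of five consecutive groups $P_s$ has the form $S_s(h)$ with $\omega(h)=0$, so it is trivial.

For a coset $C'$ of $C$, let $\mathcal G(C')$ be the graph whose vertices are the leaves contained in $C'$ and whose edges are the tracks of elements of $C'$. It is connected. In a reduced path of $\mathcal G(C')$, consecutive tracks cancel along at most four edges of $\mathcal T$. What remains of each track is its *core*, which has at least $N-7\ge18$ edges. The cores concatenate to a geodesic of $\mathcal T$. Thus $\mathcal G(C')$ is a tree, and
$$C=P_0*P_N .$$

**Lemma 12.** *Suppose that $p$ is within $r$ of five consecutive edges of the track of $g$, and put $h=\pi(g^{-1}p)$. Then $\omega(h)\lesssim r$, and $p$ is within $O(r)$ of both $gS_0(h)$ and $gS_N(h)$.*

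*Proof.* The point $gS_s(h)$ is the point of $gP_s$ over $\pi p$. For the five given values of $s$ it is within $O(r)$ of $p$. The four chambers between these walls include all three types, so $\omega(h)\lesssim r$. For every $s$, the points $gS_{s-1}(h)$ and $gS_s(h)$ are at most $\omega(h)$ apart. ∎

**Lemma 13.** *Every $c\in C$ can be written as*
$$c=c_0\prod_{j=1}^k\big(S_0(h_j)^{-1}S_N(h_j)\big)^{\pm1}c_j,\qquad c_j\in P_0\cup P_N,$$
*with $k+\sum|c_j|+\sum\omega(h_j)\lesssim|c|_A$.*

*Proof.* Let $\sigma_1,\dots,\sigma_k$ be the tracks on the geodesic of $\mathcal G(C)$ from $v_0$ to $cv_0$. By (T1), $k\lesssim|c|_A$. Also by (T1), a geodesic from $1$ to $c$ in $A$ has successive non-overlapping subpaths $\xi_j$, where $\xi_j$ passes within $O(1)$ of five consecutive edges of $\sigma_j$.

Apply Lemma 12 to the initial point of $\xi_j$, with $r_j=|\xi_j|+O(1)$. We obtain points $a_j,b_j$ in the initial and terminal leaves of $\sigma_j$, both within $O(r_j)$ of that point. They satisfy $a_j^{-1}b_j=(S_0(h_j)^{-1}S_N(h_j))^{\pm1}$ with $\omega(h_j)\lesssim r_j$.

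Put $b_0=1$, $a_{k+1}=c$ and $c_j=b_j^{-1}a_{j+1}$. The estimate follows from $\sum r_j\lesssim|c|_A$. ∎

**Lemma 14.** *If $p,q\in A$ are both within $r$ of each of two distinct cosets $C',C''$ of $C$, then some leaf contained in $C'$ is within $O(r)$ of both $p$ and $q$.*

*Proof.* Choose $p'\in C'$ and $p''\in C''$ within $r$ of $p$, and choose $q',q''$ similarly. Let $\lambda_0,\dots,\lambda_k$ be the leaves on the geodesic of $\mathcal G(C')$ from $p'v_0$ to $q'v_0$. Let $\sigma_j$ be the track joining $\lambda_{j-1}$ to $\lambda_j$. The core of $\sigma_j$ lies in
$$[p'v_0,p''v_0]\cup[p''v_0,q''v_0]\cup[q''v_0,q'v_0].$$

The middle segment is a concatenation of cores of tracks of $C''$. Any nine consecutive edges in it include five from one track. So it shares at most eight edges with $\sigma_j$.

The core of $\sigma_j$ has at least 18 edges, so one of the outer segments contains five consecutive edges of $\sigma_j$. By (T1) and Lemma 12, the leaves $\lambda_{j-1},\lambda_j$ are both within $O(r)$ of $p$, or both within $O(r)$ of $q$. The constant is independent of $j$. Since $\lambda_0$ is within $r$ of $p$ and $\lambda_k$ is within $r$ of $q$, some $\lambda_j$ is within $O(r)$ of both. ∎

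### Proof of Theorem 2(a)

Put $A_1=A[1,25]$ and $A_2=A[26,52]$. In each chain the two end groups generate their free product. Hence
$$G=A_1*_CA_2,\qquad C=P_0*P_{25}.$$

**Distortion.** There is a retraction $G\to A_1$. For $1\le s\le25$, it maps $V_{52-s}$ to $V_s$ by the isomorphism exchanging $L$ and $R$; these sectors have the same type. It maps $V_{26}$ by $S_{25}\pi$ and $V_{52}$ by $S_0\pi$. These maps respect every relation $R_s=L_{s+1}$.

For $c\in C$, Lemma 13 and the retraction give $|c|_{A_2}\lesssim|c|_{A_1}\lesssim|c|_G$. By (T4), both $A_i$ are undistorted in $G$, and hence so are all the $V_s$. Proposition 9 therefore applies to $G$.

Lemmas 13 and 7(b), with the superadditivity of $f\succeq T$, also give
$$|c|_C\le f(O(|c|_G)).\tag{4}$$

**Rigidity.** We claim that every path $C_0,\dots,C_\ell$ with $\ell\ge2$ in the tree of $A_1*_CA_2$ is $\kappa$-rigid, for a uniform $\kappa$.

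Let $p,q$ be within $r$ of all the $C_i$. Consecutive cosets $C_{i-1},C_i$ lie in a common coset of $A_1$ or $A_2$. By Lemma 14 and undistortedness, each $C_i$ contains a leaf $\lambda_i$ within $O(r)$ of both $p$ and $q$.

Join $\lambda_{i-1}$ to $\lambda_i$ by the geodesic in the tree $\mathcal T$ of that common coset. By (T1), all its walls are within $O(r)$ of $p$ and $q$. The geodesics on the two sides of $\lambda_i$ use different chambers of $\lambda_i$. So they concatenate to a gallery with at least two chambers.

This gallery is not centred, because $\lambda_0\subseteq C_0$ and $\lambda_1\subseteq C_1$ are disjoint. Proposition 9 therefore gives (R), for some $z$ that stabilises every $\lambda_i$ and hence every $C_i$. This proves the claim.

By Corollary 11, (4) and Lemma 5 with $\eta=1$, we conclude that $\delta_G\preceq f^2$.

**Conjugator length.** Lemma 4 handles hyperbolic elements. For elliptic elements we first show that if $u\in A_i$ lies in $gCg^{-1}$ with $g\in A_i$, then $u$ is conjugated into $C$ by an element of length $O(|u|)$.

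If $u$ fixes a vertex of $\mathcal G(gC)$, then it is conjugate in $A_i$ to $S_0(\pi u)$ or $S_{25}(\pi u)$. Corollary 11 supplies a short conjugator. Otherwise $u$ translates a line in $\mathcal G(gC)$, and its axis in $\mathcal T$ is a concatenation of cores. By (T3), five consecutive edges of one of these cores are within $O(|u|)$ of $1$. By Lemma 12, $gC$ contains an element of length $O(|u|)$, as required.

Now let $u,u'$ be conjugate elliptic elements of $G$. By (T2), we may assume that each lies in $A_1$ or $A_2$. If they are conjugate within one factor, use Corollary 11. Otherwise each is conjugate into $C$ within its own factor, so by the above we may assume $u,u'\in C$. The retraction shows that they are then conjugate in $A_1$, and Corollary 11 applies again. Thus $\mathrm{CL}_G(n)=O(n)$.

**Lower bound on the Dehn function.** Present $G$ by the generators and commutator relators of the $V_s$, together with the gluing relators $R_s(e)L_{s+1}(e)^{-1}$.

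The presentation complex of $V_s$ is a product of two roses wedged with a rose, so it is aspherical. A graph of aspherical spaces with $\pi_1$-injective attaching maps is aspherical [SW]. Apply this to the two chains, and then to their amalgam over the free group $C$. The presentation complex of $G$ is therefore aspherical. So a loop in the Cayley complex bounds a unique 2-chain, and its area is at least the $\ell^1$-norm of that chain.

Fix $H\in\Theta$, and let $w_s$ be a shortest word in $V_s$ for $L_s(\widehat H)^{-1}R_s(\widehat H)$. The word $w=w_1\cdots w_{52}$ is trivial in $G$ and has length at most $104|\partial H|$.

Let $\widetilde L_s,\widetilde R_s$ be the paths from $1$ obtained by substituting $L_s(e)$, respectively $R_s(e)$, for each letter $e$ of $\widehat H$. The loop $\widetilde L_sw_s\widetilde R_s^{-1}$ bounds a chain $\zeta_s$ of commutator cells of $V_s$. The loop $\widetilde R_s\widetilde L_{s+1}^{-1}$ bounds a chain of gluing cells. The sum of all these chains fills $w$. Different summands use different relators, so $\operatorname{Area}(w)\ge\|\zeta_1\|_1$.

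The sector $V_1$ has type $\mathsf c$. So $w_1$ is empty, and the final $E_1$-parts of $\widetilde L_1$ and $\widetilde R_1$ coincide. The rest of the loop lies in the product of the Cayley trees of $K$ and $E_2*E_3$. Over the $j$-th edge of $(H^{(3)})^{-1}$, the $K$-coordinates of the two paths are at least $2(j-1)$ apart. The chain $\zeta_1$ contains all the squares between them. Summing over $j$ gives $\|\zeta_1\|_1\ge|H|(|H|-1)$.

Therefore $\delta_G(104n)\ge T(n)^2-T(n)$, which completes the proof of Theorem 2. ∎

## 6. Post pairs from flowcharts

A *flowchart* over a free group $F_0$ of finite rank is a finite connected directed graph with three kinds of nodes.

- There is one *start node*. Its only edge is an outgoing edge $e_0$.
- An *action* has at most one incoming and one outgoing edge. It carries an isomorphism $\Phi:U\to U'$ between finitely generated subgroups of $F_0$.
- A *switch* carries an epimorphism $\chi:F_0\to\mathbb Z/2$. It has entries $0,1$ and exits $0,1$, each used by at most one edge.

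A *configuration* is a pair $(e,u)$, with $e$ an edge and $u\in F_0$. If $e$ enters an action and $u\in U$, the next configuration is (outgoing edge, $\Phi(u)$). If $e$ is at entry $i$ of a switch, the next configuration is (edge at exit $i+\chi(u)$, $u$).

Suppose that the run $(e_0,u_0),(e_1,u_1),\dots$ is infinite. Put $s_j=|u_j|+1$ and
$$\tau(n)=\max\{s_0+\dots+s_j:\ s_j\le n\},$$
with $\max\emptyset=0$. The step map is injective and $(e_0,u_0)$ has no predecessor. So no configuration repeats, and $\tau(n)$ is finite.

**Proposition 15.** *There is a Post pair with $T\simeq\tau$.*

*Proof.* Make the flowchart a graph of groups with trivial edge groups. The vertex group is trivial at the start node, $U$ at an action, and $\ker\chi$ at a switch. Let $\Theta$ be its fundamental group at the start node. It is free of finite rank, and nontrivial because the graph has a cycle. Let $F=F_0*\langle\#\rangle$.

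At each switch choose $b$ with $\chi(b)=1$, and put $\Phi=\mathrm{id}$. For an edge $e$, put $\alpha_e=b^j$ if $e$ is at exit $j$ of a switch, and $\beta_e=b^i$ if $e$ is at entry $i$ of a switch. In all other cases $\alpha_e$ and $\beta_e$ are trivial. Define $\varphi$ and $\psi_0$ on paths by
$$\varphi(e)=\psi_0(e)=\alpha_e\#\beta_e,\qquad \varphi(g)=g,\qquad \psi_0(g)=\Phi(g),$$
where $g$ lies in a vertex group.

A nontrivial $H\in\Theta$ is a reduced path $f_0g_0f_1\cdots g_{\ell-1}f_\ell$, with $f_0=e_0$ and $f_\ell=e_0^{-1}$. Let $\epsilon_i=\pm1$ be the direction in which $f_i$ is traversed. Then
$$\varphi(H)=\#x_0\#^{\epsilon_1}x_1\cdots x_{\ell-1}\#^{\epsilon_\ell},\qquad \psi_0(H)=\#y_0\#^{\epsilon_1}y_1\cdots y_{\ell-1}\#^{\epsilon_\ell},$$
with $x_i,y_i\in F_0$ and $|x_i|\lesssim|y_i|+1$.

No letters $\#$ cancel in these words. Indeed, if $\epsilon_i\ne\epsilon_{i+1}$, there are two possibilities. Either $f_{i+1}=f_i^{-1}$ and $g_i\ne1$, or the edges use different entries or different exits of a switch, in which case $\chi(x_i)=\chi(y_i)=1$. So $\varphi$ and $\psi_0$ are injective.

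By construction, $(e,u)$ steps to $(e',u')$ exactly when $e'$ leaves the node that $e$ enters, and
$$u=\beta_eg\alpha_{e'},\qquad u'=\beta_e\Phi(g)\alpha_{e'}$$
for some $g$ in the group at that node. So the run determines an infinite path $e_0h_0e_1h_1\cdots$. Its $\varphi$-image is $\#u_0\#u_1\cdots$, and its $\psi_0$-image is $\#u_1\#u_2\cdots$.

Put $\Delta(H)=\varphi(H)^{-1}\#u_0\,\psi_0(H)$. For $H\ne1$, let $j<\ell$ be maximal such that $H$ begins with $e_0h_0\cdots h_{j-1}e_j$. Then
$$\Delta(H)=\#^{-\epsilon_\ell}\cdots\#^{-\epsilon_{j+1}}\,(x_j^{-1}u_j)\,\#\,y_j\#^{\epsilon_{j+1}}\cdots\#^{\epsilon_\ell}.\tag{5}$$
A cancellation of letters $\#$ here would require $\epsilon_{j+1}=1$ and $x_j=u_j$. That would force $g_j=h_j$ and $f_{j+1}=e_{j+1}$, contradicting maximality. So there is no such cancellation, and in particular $\Delta(H)\ne\#u_0$.

Define $\psi(H)=(\#u_0)\psi_0(H)(\#u_0)^{-1}$. Then $\partial(H^{-1})=\Delta(H)(\#u_0)^{-1}$, so $(\varphi,\psi)$ is a Post pair.

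If $|\Delta(H)|\le n$, then (5) gives $|x_j^{-1}u_j|\le n$ and $\sum_{i\ge j}(|y_i|+1)\le n$. Hence $s_j\lesssim n$, and
$$|H|\lesssim|\psi_0(H)|\lesssim s_0+\dots+s_j+n\le\tau(O(n))+n.$$
Thus $T\preceq\tau$.

Conversely, close up $e_0h_0\cdots h_{j-1}e_j$ by a path of bounded length to obtain $H\in\Theta$. Then $|\Delta(H)|\le s_j+O(1)$ and $|\psi_0(H)|\ge s_1+\dots+s_j-O(1)$. Thus $\tau\preceq T$. ∎

## 7. Programming flowcharts

### Registers and control

Let $F_0$ be the free product of finitely many free groups $F_i$ and separator letters $l_i,r_i$. We use words $\prod_il_iu^i r_i$, where $u^i\in F_i$ is the content of *register* $i$.

Let $\Phi$ be an isomorphism between finitely generated subgroups of $F_i$, and let $g,g'\in F_i$. One action can perform $u^i\mapsto g\Phi(u^i)g'$. To see this, extend $\Phi$ by the identity on the other factors, and compose with the automorphism $l_i\mapsto l_ig$, $r_i\mapsto g'r_i$. A switch can read any epimorphism $F_i\to\mathbb Z/2$.

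A *program* is a flowchart fragment with one entry and one exit. Reversing its arrows and inverting its actions gives the inverse program, which passes through the same words in reverse order.

A *test* for a Boolean condition $\chi$ is a fragment that takes entry $i$ to exit $i+\chi$ and restores the word. Switches are tests, and exchanging the exits negates a test. Given a program $P$ and a test $\chi$, put a copy of $P$ before each entry and a copy of $P^{-1}$ after each exit. This gives a test for "$\chi$ holds after $P$".

We use two control structures.

- **if $\chi$ then $P$ fi $\chi'$.** Enter $\chi$ at entry 0. Join its exit 0 to entry 0 of $\chi'$, and join its exit 1 through $P$ to entry 1 of $\chi'$. Leave by exit 0 of $\chi'$. This works provided that $\chi'$ afterwards equals $\chi$ beforehand.
- **from $\chi$ repeat $P$ until $\chi'$.** Enter $\chi$ at entry 1. Join its exit 0 through $P$ to entry 0 of $\chi'$, and join exit 0 of $\chi'$ to entry 0 of $\chi$. Leave by exit 1 of $\chi'$. This works provided that $\chi$ is true initially and false at each return. Omitting $\chi'$ gives an infinite loop.

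A *counter* is a register of rank one holding $x^N$, where the value $N$ is a power of 2. It can be doubled, halved when $N>1$, and tested for $N=1$ by parity. Unused counters have value 1.

### Tapes

In $F(a,b,c)$ put $b_i=a^iba^{-i}$ and $c_i=a^ica^{-i}$. For $u$ in the subgroup freely generated by all the $b_i$ and $c_i$, let $\mathrm{bit}_i(u)$ be the exponent sum of $b_i$ modulo 2. Define $\Psi$ on a subgroup of index two by
$$a^2\mapsto a,\qquad b\mapsto b,\qquad c\mapsto c^3,\qquad b_1\mapsto cb^2c^{-1},\qquad c_1\mapsto c^2b^2c^{-2}.$$
It is injective, because $c^3,b,cbc^{-1},c^2bc^{-2}$ freely generate a subgroup of $F(b,c)$.

We have $|\Psi(u)|\le6|u|$ and $\mathrm{bit}_i(\Psi u)=\mathrm{bit}_{2i}(u)$. Suppose that a counter holds $\mu=2^k\ge2$, and that $\mu'$ is an unused counter. The program

> from $\mu'=1$ repeat (halve $\mu$; double $\mu'$; apply $\Psi$ to $u$) until $\mu=1$

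replaces $u$ by $\Psi^k(u)$. Combining it with the switch that reads the parity of the $b$-exponent, we obtain a test for
$$\sum_{\mu\mid i}\mathrm{bit}_i(u)\pmod 2.\tag{6}$$

Each program below accesses bits only at offsets $|j|\le j_0$, for a constant $j_0\geq1$. Fix a power of two $t_0\ge2j_0$. A *tape* consists of a data register $u$, a clock register holding $b_t$, and a counter $\mu$ with $\mu/2\le t<\mu$. A blank tape has $u=1$, $t=t_0$ and $\mu=2t_0$. Applied to the clock, (6) tests whether $\mu\mid t$. There are three tape operations.

- *Flip bit $j$.* Multiply $u$ on the right by $b_j$.
- *Shift.* Increase $t$ by 1, by conjugating the clock. Execute "if $\mu\mid t$ then double $\mu$ fi $(\mu/2)\mid t$". Then conjugate $u$ by $a^{\pm1}$. The closing test is correct because $\mu/2<t\le\mu$ after the increment.
- *Read bit $j$.* Apply the test (6) to $a^{-j}ua^j$. This word involves only $b_i$ with $|i|\le t-t_0+2j_0<\mu$, so the test returns $\mathrm{bit}_j(u)$.

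Starting from blank tapes, $k$ tape operations take $O(k^2)$ flowchart steps. Between operations, the tape registers have length $O(k^2)$. During a test this grows by a factor of at most $6^{\log_2\mu}=O(k^3)$. So their length is always $O(k^5)$.

### Turing machines

Consider a deterministic one-tape machine that never re-enters its start state. Assume that it halts on the leftmost letter of a nonempty output. Code its cells by blocks of bits on a work tape, with the blank coded by zeros and one bit meaning "nonblank".

Use a second tape for the history. Each of its blocks has one bit for each state and one bit for each pair (state, symbol). Begin by setting the bit of the start state. One machine step is simulated as follows.

1. For each pair $(q,s)$: if bit $q$ of the current history block is set and the scanned cell holds $s$, flip bit $(q,s)$ of that block.
2. For each pair $(q,s)$: if bit $(q,s)$ is set, rewrite the scanned cell, move the work tape, and flip the bit of the new state in the next history block.
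3. Shift the history tape by one block.

No conditional changes the bits it tests, so each can be closed by the same tests. Repeat this step from "the state is the start state" until "the state is the halting state".

The input may already be on the work tape. Alternatively, the input $1^m$ can be loaded from a counter of value $2^m$. The loading loop halves that counter, doubles an unused one, and writes a 1 each time.

To extract the output, run the loop

> from (the left neighbour is blank) repeat ($O$; move one cell right) until (the scanned cell is blank).

Here $O$ either doubles an output counter, or copies the scanned cell to an output tape and advances that tape. Then run the inverse of the same loop with $O$ omitted. Finally, run the inverses of the simulation and of the loading.

The resulting *clean program* writes the output, either as a counter value $2^{\text{length}}$ or on a blank tape, and restores all other registers. If the input is $1^m$ and the machine takes at most $k$ steps, where $k\geq m$, then the program performs $O(k)$ tape and counter operations.

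### Proof of Theorem 3

**Functions in $\mathcal C$.** Use an infinite loop whose $m$-th cycle, for $m\ge1$, begins with several counters equal to $2^m$. One of them, $B$, is left untouched by the body of the loop. Each cycle ends by doubling these counters. The entry test of the loop is $B=2$.

The *cost* of a cycle is the sum of the $s_j$ over its steps. We arrange that cycle $m$ has cost comparable to $f(2^m)$.

For $f=n(\log_22n)^k$, use $k$ nested loops. Each moves a counter of value $2^m$ into an unused counter by halving and doubling, and then moves it back. The cost is comparable to $2^mm^k$.

Now let $f$ be constructible. Changing the machine model costs only polynomial time. So, taking $\epsilon$ small, we obtain a one-tape machine that computes a positive integer $g=\frac12\log_2f(2^m)+O(1)$ within $k$ steps, where
$$m\le k\lesssim (f(2^m)/2^m)^{1/7}.$$
Its clean program $P$ produces a counter $X=2^g$. The cost of $P$ is
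$$O\big(k^2(2^m+2^g+k^5)\big)=O(f(2^m)).$$
Let $P'$ be the loop that repeatedly halves $X$ and quadruples an unused counter, until $X=1$. Its cost is comparable to $f(2^m)$, since that counter grows geometrically to $4^g$. The body of the cycle runs $P,P',P'^{-1},P^{-1}$.

In either case, all words in cycle $m$ have length at least $2^{m-1}$, and the last has length $O(2^m)$. Since $f(2n)\ge2f(n)$, the total cost of the first $m$ cycles is comparable to $f(2^m)$. Hence $\tau\simeq f$, and Proposition 15 applies.

**A largest time function.** Fix a universal machine $\mathcal U$ with the following property. For each deterministic machine $\mathcal M$ there is a nonempty binary string $p$ such that $\mathcal U$ halts on $px$ whenever $\mathcal M$ halts on $x$, and takes at least as many steps.

Let $w_1,w_2,\dots$ be a computable enumeration, without repetition, of the nonempty binary strings on which $\mathcal U$ halts. Compute $m\mapsto w_m$ by a machine that takes at least as many steps as $\mathcal U$ does on $w_m$. Its clean program acts on a counter and a tape by
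$$P:\ (2^m,\text{blank})\mapsto(2^m,[w_m]).$$
Here $[w]$ is the state of a blank tape after $w$ has been written on it from left to right. This state depends only on $w$. Its size is $O(|w|)$, because its data word is a product of $O(|w|)$ letters $b_i$ with $|i|\lesssim|w|$ and consecutive indices a bounded distance apart.

The inverse map $w_m\mapsto m$ is also computable. Using the tape $[w_m]$ as the work tape gives a clean program
$$P':\ (1,[w_m])\mapsto(2^m,[w_m]).$$
Let cycle $m$ run $P,P'^{-1},P',P^{-1}$ and then double the counter. The entry test is that the counter equals 2.

In the middle of cycle $m$, the word has length $O(|w_m|)$. By then the flowchart has made at least as many steps as $\mathcal U$ makes on $w_m$. So for every $\mathcal M$, the function $\tau$ dominates, in the sense of $\succeq$, the longest running time of $\mathcal M$ on a halting input of length at most $n$.

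Apply this to a machine that searches for an accepting computation of $\mathbf S$ and writes it out. Apply it also to a machine that searches for a van Kampen diagram over $Q$ and writes it out. We obtain $\tau\succeq\mathrm{TM}_{\mathbf S}$ and $\tau\succeq\delta_Q$. Proposition 15 completes the proof. ∎

## References

- [Be] C. H. Bennett, *Logical reversibility of computation*, IBM J. Res. Develop. 17 (1973).
- [BRS] M. R. Bridson, T. R. Riley and A. W. Sale, *Conjugator length in finitely presented groups*, arXiv:2607.20401.
- [Ca] A. Carvalho, *The Post Correspondence Problem for free groups is undecidable*, arXiv:2607.13951.
- [GMO] G. Goffer, M. Mihaila and D. Osin, *Conjugator length in finitely generated groups*, arXiv:2609.11880.
- [GW1] C. Gillis and F. Wagner, *Conjugator length in finitely presented groups*, arXiv:2601.08053.
- [GW2] C. Gillis and F. Wagner, *Conjugator lengths and isoperimetric functions*, arXiv:2608.30879.
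- [Le] Y. Lecerf, *Machines de Turing réversibles*, C. R. Acad. Sci. Paris 257 (1963).
- [Ol] A. Yu. Olshanskii, *Polynomially-bounded Dehn functions of groups*, J. Comb. Algebra 2 (2018).
- [SBR] M. V. Sapir, J.-C. Birget and E. Rips, *Isoperimetric and isodiametric functions of groups*, Ann. of Math. 156 (2002).
- [SW] P. Scott and C. T. C. Wall, *Topological methods in group theory*, in *Homological Group Theory*, LMS Lecture Note Series 36 (1979).
- [Va] L. Vandeputte, *The spectrum of conjugator length functions*, arXiv:2609.09968.
- [YAG] T. Yokoyama, H. B. Axelsen and R. Glück, *Reversible flowchart languages and the structured reversible program theorem*, ICALP 2008.
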